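# The Phase Transition in the Client–Waiter Component Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Client–Waiter component game with bias $q$ on a graph $G$, Waiter repeatedly offers at most $q+1$ unclaimed edges of $G$, and Client keeps one edge from each offer. Client wants his graph to have a large connected component, and Waiter wants to prevent this. Dean and Krivelevich proved in 2016 that on $K_n$ Client obtains a component of linear size if $q\le(1/2-\varepsilon)n$, and only polylogarithmic components if $q\ge1.6n$. The location of the transition between these two regimes was left open.

We show that the transition occurs at $q=n/2$. If $q\ge(1/2+\varepsilon)n$, then Waiter can keep all components of size $O(\log n)$, which is optimal up to a factor of $\log\log n$. More generally, on every dense graph the transition occurs, up to an error of $o(n)$, when the bias equals the maximum density of a subgraph.

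## 1 Introduction

Let $X$ be a finite set, called the *board*, and let $q$ be a positive integer, called the *bias*. A Client–Waiter game on $X$ proceeds in rounds. In each round Waiter offers at least one and at most $q+1$ unclaimed elements of $X$. Client claims one of them, and Waiter claims the others. Play continues until the board is exhausted. Client tries to make his set of elements have some prescribed increasing property, and Waiter tries to stop him.

Since Waiter is allowed to make small offers, a larger bias never harms her. The game has perfect information and no chance moves, so exactly one of the players has a winning strategy. Games of this kind were introduced by Beck [1] under the name Chooser–Picker. General accounts of positional games can be found in [2, 10].

We study the *component game*, whose board is the edge set of a graph $G$ on $n$ vertices. Let $\mathcal C(G,q)$ be the largest $s$ such that Client can guarantee a connected component with at least $s$ vertices in his graph.

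### 1.1 Previous results

Erdős and Rényi [7] discovered that the largest component of the random graph $\mathcal G(n,p)$ jumps from logarithmic to linear size as $p$ passes $1/n$. This suggests that a component game on $K_n$ should have a phase transition at bias $n$. The prediction was confirmed for the Maker–Breaker game by Bednarska and Łuczak [3]. For the Waiter–Client game, in which Waiter is the player who wants a large component, it was confirmed by Bednarska-Bzdęga, Hefetz, Krivelevich and Łuczak [5]. On sparse random boards, Hod, Krivelevich, Müller, Naor and Wormald [12] showed that the Maker–Breaker game with bias $b$ is decided by the presence of a $(b+2)$-core.

The Client–Waiter version was studied by Dean and Krivelevich [6]. They proved that, for fixed $0<\varepsilon<1$ and large $n$,
$$
\mathcal C(K_n,q)\ge e^{3/2-5/(2\varepsilon)}\,n\quad\text{if } q\le(1-\varepsilon)\frac n2,
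\qquad
\mathcal C(K_n,q)<(\log n)^{\log_23+\varepsilon}\quad\text{if } q\ge1.6n.
$$
Thus a transition takes place somewhere between $n/2$ and $1.6n$. Hefetz, Krivelevich and Tan [11] showed that Waiter can keep Client's graph acyclic when $q\ge n/2-1$, but this does not bound the sizes of its trees. To our knowledge, the constant $1.6$ has not been improved in the literature.

### 1.2 Our results

At bias $n$ Client is guaranteed about $n/2$ edges, the number at which a random graph acquires a giant component. At bias $n/2$ he is guaranteed about $n$ edges, so his graph is close to a spanning forest even if it has no cycles. It turns out that Waiter can keep the components small all the way down to this second value. The relevant parameter of the board is the following.

**Definition.** The *maximum density* of a graph $G$ is $m(G)=\max |E(H)|/|V(H)|$, where the maximum is over all subgraphs $H$ of $G$ with at least one vertex.

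**Theorem 1.1.** *For every $\varepsilon>0$ there is a constant $\gamma$ such that, if $G$ is a graph on $n\ge2$ vertices and $q\ge m(G)+\varepsilon n$, then $\mathcal C(G,q)\le\gamma\log n$.*

**Theorem 1.2.** *For every graph $G$ and every $q$ we have $\mathcal C(G,q)>2(m(G)-q)-1$.*

The next theorem shows that the logarithmic bound is nearly tight, however large the linear bias.

**Theorem 1.3.** *For every constant $c\ge1$ and all large $n$, if $q\le cn$ then $\mathcal C(K_n,q)\ge\lfloor\log n/(7\log\log n)\rfloor$.*

Since $m(K_n)=(n-1)/2$, these theorems close the gap left in [6] and strengthen both of the bounds quoted above.

**Corollary 1.4.** *Fix $\alpha>0$ and let $q=\lfloor\alpha n\rfloor$. If $\alpha<1/2$, then $\mathcal C(K_n,q)\ge(1-2\alpha)n-1$. If $\alpha>1/2$, then*
$$
\Omega\!\left(\frac{\log n}{\log\log n}\right)\le\mathcal C(K_n,q)\le O(\log n).
$$

In the same way, the transition occurs at bias $n/4$ on $K_{n/2,n/2}$. On $\mathcal G(n,p)$ with constant $p$ it occurs, with high probability, at bias $pn/2$.

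*Remark.* We do not remove the factor $\log\log n$ in Corollary 1.4, and we do not determine the width of the critical window. We have made no attempt to optimise the dependence of $\gamma$ on $\varepsilon$.

Section 2 fixes the notation. Theorems 1.2 and 1.3 are proved in Section 3. In Section 4 we present Waiter's strategy and prove Theorem 1.1, using two lemmas whose proofs are deferred. Section 5 develops a potential function tool, and Section 6 proves the two lemmas.

## 2 Preliminaries

### 2.1 Notation

A *component* always means a connected component of Client's current graph, isolated vertices included. We identify it with its vertex set. An unclaimed edge is *free*.

Waiter will sometimes *shelve* free edges, meaning that she sets them aside until the end of the game. An edge is *live* if it is free, is not shelved, and joins two different components. An edge that stops being live never becomes live again. When a strategy tells Waiter to offer a set that happens to be empty, no round is played.

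Logarithms are natural unless a base is shown, and $n$ is assumed to be large. Implicit constants may depend on the fixed parameters, but not on $n$ or $G$. We use the following classical result.

**Lemma 2.1** (Hakimi [9]). *Every graph $G$ has an orientation in which all out-degrees are at most $\lceil m(G)\rceil$.*

### 2.2 Tame families

For $a\ge2$, a family $(x_i)$ of at most $n$ numbers $x_i\ge1$ is *$a$-tame* if
$$
\sum_i e^{x_i/a}\le an.
$$
A position in the game is $a$-tame if the sizes of its components form an $a$-tame family. Tameness is preserved when $a$ is increased.

**Claim 2.2.** *Let $(x_i)$ be $a$-tame. Then $x_i\le a\log(an)$ for all $i$, and every set $J$ of at most $\eta n$ indices satisfies*
$$
\sum_{i\in J}x_i^2e^{x_i/(4a)}\le32a^3\sqrt\eta\,n.
$$

*Proof.* The first assertion is immediate. For the second, use $x^2\le32a^2e^{x/(4a)}$ together with the Cauchy–Schwarz bound $\sum_{i\in J}e^{x_i/(2a)}\le\sqrt{\eta n\cdot an}$. ∎

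## 3 Client's Side

*Proof of Theorem 1.2.* Let $H\subseteq G$ have $v$ vertices and $m(G)v$ edges. Whenever Client is offered an edge of $H$ joining two different components, he claims such an edge. Each of these rounds reduces the number of components meeting $V(H)$, so there are at most $v-1$ of them.

An edge of $H$ offered in any other round has both ends in one component. If the largest component at the end of the game has $s$ vertices, there are at most $v(s-1)/2$ such edges. Hence
$$
m(G)v\le(q+1)(v-1)+v(s-1)/2,
$$
which gives $s>2(m(G)-q)-1$. ∎

For the next proof we compare a guided Client with one who plays uniformly at random. Random play by Client is also used in [6, 11].

*Proof of Theorem 1.3.* Let $k=\lfloor\log n/(7\log\log n)\rfloor$ and $Q=q+1\le2cn$. Suppose that Waiter has a deterministic strategy keeping all components smaller than $k$, and fix it. For a history $\sigma$ of Client's choices, let $O_\sigma$ be her next offer, and let $P(\sigma)$ be the probability that a uniformly random Client produces $\sigma$. Every edge is offered exactly once in every play, so
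$$
\sum_\sigma P(\sigma)|O_\sigma|=\binom n2. \tag{1}
$$

Given a set $Y$ of $k$ vertices, the *$Y$-guided* Client maintains a set $W\subseteq Y$, initially equal to $Y$. He responds to an offer as follows.

- If no offered edge lies inside $W$, he chooses uniformly at random.
- If the offered edges inside $W$ form a star, he claims the first of them in some fixed order, and deletes the centre of the star from $W$. (The centre of a single edge is its smaller end.)
- Otherwise the offered edges inside $W$ include a triangle or two disjoint edges. We then say that $Y$ *fails*, and stop.

Until $Y$ fails, all edges inside $W$ are free, and every vertex of $Y$ is connected in Client's graph to a vertex of $W$. Since $Y$ never lies within one component, we always have $|W|\ge2$. So the game cannot end before $Y$ fails, and $Y$ fails with probability $1$.

If the $Y$-guided Client can produce $\sigma$, and has deleted $j$ vertices from $W$ in doing so, then he produces $\sigma$ with probability at most $Q^jP(\sigma)$. Summing over $Y$ gives
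$$
\binom nk\le\sum_\sigma P(\sigma)\sum_{j<k}Q^jN_j(\sigma), \tag{2}
$$
where $N_j(\sigma)$ is the number of sets $Y$ that fail at $O_\sigma$ with $|W|=k-j$.

A graph with $t$ edges has at most $t^{3/2}$ triangles. Hence the number of possibilities for $W$ is at most
$$
|O_\sigma|^2n^{k-j-4}+|O_\sigma|^{3/2}n^{k-j-3}\le4c\,|O_\sigma|\,n^{k-j-5/2}.
$$
Each of the other $j$ vertices of $Y$ lies in a component meeting $W$, which leaves at most $k^{2j}$ choices for them. By (1) and (2),
$$
(n/k)^k\le\binom nk\le2c\,n^{k-1/2}(2ck^2)^k.
$$
Thus $n^{1/2}\le2c(2ck^3)^k=n^{3/7+o(1)}$, a contradiction. ∎

## 4 Waiter's Side

Fix $0<\varepsilon<1$, and let $G$ have vertex set $V$. By monotonicity we may assume $q=\lceil m(G)+\varepsilon n\rceil$. By Lemma 2.1 we can orient $G$ with all out-degrees at most $d=\lceil m(G)\rceil$. Then
$$
\varepsilon n\le q\le2n\qquad\text{and}\qquad d+\varepsilon n\le q+1.
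$$
These inequalities are assumed for the rest of the paper. Set
$$
K=\lceil4/\varepsilon\rceil,\qquad r=\lfloor\varepsilon n/(4K)\rfloor,\qquad\tau=\lceil8K/\varepsilon\rceil,
$$
so that $r\tau\ge n$.

If Waiter simply offers the out-edges of each vertex in turn, Client receives at most one edge per vertex, but he may direct these edges into a single component. Waiter therefore treats the vertices in a bounded number of stages. In each stage she closes off the components that outgrow a threshold, and she raises the threshold from one stage to the next. A small set of vertices never have their out-edges offered in the usual way. Those edges are offered from their other ends, using the spare capacity $\varepsilon n$.

Allowing the builder one outgoing edge per piece, over a bounded number of levels, is a device also used for Breaker in [12], where the orientation is given by a peeling order. Offering the edges at several vertices together, so that Client profits at only one of them, is a device from [6].

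**Definition.** A position, together with a partition $V=D\cup R\cup U$ and two sets $S,R^-\subseteq D$, is *orderly* if the following hold.

- **(O1)** No live edge has both ends in $D$.
- **(O2)** Every vertex of $U$ is isolated in Client's graph. Every component meeting $R$ has at most $K$ vertices, exactly one of which is in $R$.
- **(O3)** Every live edge directed from $D$ to $U$ starts in $S$. Every live edge directed from $D$ to $R$ starts in $S\cup R^-$.
- **(O4)** $|R|\le r$ and $|R^-|\le r$.

The vertices of $R$ are *roots*, and those of $U$ are *fresh*. A component containing a root is a *unit*, and a component contained in $D$ is *settled*. We write $B$ for the union of the settled components.

The proof of Theorem 1.1 rests on three lemmas. The first describes one stage, with primes marking the sets at its end.

**Lemma 4.1.** *For every $a\ge2$ there is $a'\ge2$ with the following property. From an orderly $a$-tame position with $|S|\le2n/K$, Waiter can reach an orderly $a'$-tame position, shelving $O(n\log n)$ edges on the way, such that*
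$$
D'=D\cup R,\qquad B'\supseteq B,\qquad|S'|\le|S|+\frac{|B'\setminus B|}{K}+\frac n{K\tau}.
$$

The second lemma is used within each stage, to dispose of edges at a few exceptional components.

**Lemma 4.2.** *For every $a\ge2$ there are $\eta>0$ and $a^*\ge2$ with the following property. Suppose that some components $C_i$ carry weights $x_i$ forming an $a$-tame family, and that at most $\eta n$ of these components are marked. Let $F$ be a set of free edges, each joining two distinct weighted components of which at least one is marked. Assume that at most $2Kx_ix_j$ edges of $F$ join $C_i$ to $C_j$.*

*Then Waiter, offering only edges of $F$, can reach a position in which $O(n\log n)$ edges of $F$ are free and the weights form an $a^*$-tame family. Here weights are added when components merge.*

The third lemma deals with the shelved edges.

**Lemma 4.3.** *Fix $a\ge2$. If the position is $a$-tame and at most $an\log n$ free edges join distinct components, then Waiter can finish the game with all components of size $O(\log n)$.*

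Lemma 4.1 is proved in Section 4.1, and the other two in Section 6. We first deduce the theorem.

*Proof of Theorem 1.1.* The initial position, with $U=V$ and the other sets empty, is orderly and $2$-tame. Waiter repeats the following. She moves fresh vertices into $R$ until $|R|=r$ or $U=\varnothing$, which keeps the position orderly, and then she plays a stage according to Lemma 4.1.

Each stage adds $\min\{r,|V\setminus D|\}$ vertices to $D$, so $D=V$ after at most $\tau$ stages. Since $B$ only grows, throughout these stages we have
$$
|S|\le\frac nK+\tau\cdot\frac n{K\tau}=\frac{2n}K,
$$
as the lemma requires.

The number of stages is bounded, so the resulting position is $a$-tame for a constant $a=a(\varepsilon)$, and $O(n\log n)$ edges have been shelved. By (O1), every free edge joining distinct components is shelved. After increasing $a$ if necessary, Lemma 4.3 completes the proof for large $n$. Small values of $n$ are covered by increasing $\gamma$. ∎

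### 4.1 Proof of Lemma 4.1: playing one stage

Let $M>K$ be a large constant, to be chosen in terms of $a$ and $\varepsilon$. Throughout this subsection, the sets $D$, $R$, $S$, $R^-$ and $B$, the units, and the settled components are those at the start of the stage.

A *piece* is either a unit or a single vertex of $B$. The pieces partition $D\cup R$. By (O1), a live edge between two pieces has a root as one of its ends. Hence, by (O2),
$$
\text{at most $2K$ live edges join any two pieces.} \tag{3}
$$

At the start, all units are *waiting*. A unit stops waiting either by being *served* or by becoming *pending*. Vertices of $B$ may also become pending. A pending piece may later become *swept*, and it is then no longer pending.

A component is *closed* if it contains a pending or a swept piece. A closed component has a *rank*, which is $0$ when it first becomes closed. Waiter begins by declaring pending all vertices of the settled components of size at least $M$.

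Some fresh vertices will become *new roots* during the stage, and they then stop being fresh. An *anchor* is a waiting unit, a settled component, or a new root.

To *sweep* two pending pieces, Waiter offers all live edges between these pieces and the waiting units. Both pieces become swept. The waiting unit met by Client's edge, if an edge was claimed, becomes pending.

**Waiter's strategy, Part I.** While some unit is waiting, Waiter follows the first applicable rule.

1. If a closed component contains two pending pieces, she sweeps them.

2. If two closed components of equal rank each contain a pending piece, she sweeps these two pieces. If Client claims an edge, the rank of the component that grows is increased by one.

3. Otherwise she serves a waiting unit $A$. If possible, she chooses $A$ so that the component $C$ containing it has fewer than $K$ vertices. She shelves the live edges between $A$ and the pending pieces. She then offers, in a single round:
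   - (a) the live edges between $A$ and the other waiting units;
   - (b) the live edges between $A$ and the vertices of $B$ that are not in closed components;
   - (c) if $|C|<K$, the live edges directed from the root of $A$ to fresh vertices.

   If Client claims an edge of type (c), its fresh end becomes a new root. If he claims an edge of type (a) or (b), and the resulting component has at least $M$ vertices, then all pieces of the anchor of that component become pending.

Part I terminates, since each step serves a unit or sweeps two pieces.

**Claim 4.4.** *The following hold after every step of Part I.*

*(i) A component that is not closed has fewer than $M$ vertices and contains at most one anchor.*

*(ii) A closed component contains no waiting unit and no new root, and all its vertices from $B$ are pending or swept. Two closed components never merge.*

*(iii) A component containing a new root has at most $K$ vertices, and does not change again in Part I.*

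*Proof.* All assertions hold at the start. When Client claims an edge in Rule 3, the component of $A$ loses its only anchor and is joined to another component that is not closed. The result has exactly one anchor and fewer than $2M$ vertices. In case (c) it has at most $K<M$ vertices. In the other cases it is declared closed if its size is at least $M$.

A sweep joins a closed component to the component of a waiting unit. The latter is not closed, and its only anchor becomes pending.

Finally, each end of an offered edge is fresh or belongs to a waiting unit, to a pending piece or to $B$. So no offered edge meets a component that already contains a new root. ∎

**Claim 4.5.** *Every offer in Part I has at most $q+1$ edges.*

*Proof.* By (3), a sweep involves at most $4Kr\le\varepsilon n$ edges.

Now consider the offer made when serving a unit $A$ with root $v$. It contains at most $d$ edges directed out of $v$. By (O3), the offered edges directed into $v$ start in $S\cup R^-\cup R$, so there are at most $|S|+2r$ of them. By (O1), every remaining offered edge joins one of the other vertices of $A$ to $R$, so there are at most $(K-1)r$ of these. The total is at most
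$$
d+|S|+(K+1)r\le d+\frac{\varepsilon n}2+\frac{\varepsilon n}2\le q+1. \qquad ∎
$$

**Claim 4.6.** *At the end of Part I, no live edge joins a served unit to another piece.*

*Proof.* Let $A$ be a served unit and let $P$ be another piece. If $P$ is served as well, we may assume that $A$ was served first. Consider the moment at which $A$ was served.

If $P$ was waiting, or was a vertex of $B$ outside the closed components, then the live edges between $A$ and $P$ were offered at that moment. If $P$ was pending, they were shelved. By Claim 4.4(ii), the only other possibility is that $P$ had already been swept. In that case the edges were offered in that sweep, as $A$ was then waiting. ∎

At the end of Part I, let $x(C)$ be the number of pieces in a component $C$ that have not been served. If $x(C)\ge1$, we call $C$ *weighted* and call $x(C)$ its *weight*. All closed components are weighted, and no component with a new root is.

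**Claim 4.7.** *The weights form a $4a$-tame family, and every weighted component satisfies $|C|\le2Mx(C)$. Moreover, $O(n\log n)$ edges are shelved in Part I.*

*Proof.* For a closed component $C$, let $w(C)$ be the number of pieces declared pending when it was closed, and let $\rho(C)$ be its final rank. A weighted component that is not closed contains exactly one settled component, whose size is $x(C)$. For such a component set $w(C)=x(C)$ and $\rho(C)=0$.

In both cases $w(C)$ is at most the size of a unit or settled component contained in $C$. Since the position at the start of the stage was $a$-tame,
$$
\sum_Ce^{w(C)/a}\le an.
$$

Each application of Rule 1 to $C$ reduces the number of its pending pieces, and Rule 2 never increases that number. So Rule 1 is applied to $C$ fewer than $w(C)$ times, and each time it adds at most one unserved piece. Rule 2 adds an unserved piece only when it raises the rank. Hence
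$$
x(C)\le2w(C)+\rho(C).
$$

When Rule 2 raises a component from rank $j$ to rank $j+1$, the other component involved is left at rank $j$ with no pending piece, and it takes no further part. By induction, at most $n2^{-j}$ components have rank at least $j$. Using $e^{u+v}\le e^{2u}+e^{2v}$ and $a\ge2$, we obtain
$$
\sum_Ce^{x(C)/(4a)}\le\sum_Ce^{w(C)/a}+\sum_Ce^{\rho(C)/(2a)}\le an+n\sum_{j\ge0}\Big(\frac{e^{1/4}}2\Big)^j\le4an.
$$

A component has at most $2Mw(C)$ vertices when it is closed. Each unserved piece that it acquires later arrives within a component of fewer than $M$ vertices. Together with Claim 4.4(i), this gives $|C|\le2Mx(C)$.

Finally, when Rule 3 is applied, the pending pieces lie in distinct components of distinct ranks. There are therefore at most $1+\log_2n$ of them. By (3), Part I shelves at most $2Kr(1+\log_2n)$ edges. ∎

Let $\eta$ and $a^*$ be given by Lemma 4.2, applied with $4a$ in place of $a$. They do not depend on $M$. Choose $M>K$ so large that
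$$
\frac1M\le\eta\qquad\text{and}\qquad\frac{32(4a)^3}{\sqrt M}\le\frac1{K\tau}. \tag{4}
$$

**Waiter's strategy, Part II.** Let $F$ be the set of live edges with both ends in $D\cup R$, and mark the closed components. Each of them has at least $M$ vertices, so at most $n/M\le\eta n$ components are marked.

By Claim 4.6, every edge of $F$ joins two unserved pieces. By (O1), one of these is a unit. That unit is pending or swept, so it lies in a marked component. By (3), at most $2Kx(C)x(C')$ edges of $F$ join $C$ to $C'$. Thus Lemma 4.2 applies. Waiter plays according to it, and then shelves the $O(n\log n)$ edges of $F$ that remain free. This ends the stage.

We now verify the conclusions of Lemma 4.1. Let $D'=D\cup R$, let $R'$ be the set of new roots, and let $U'$ be the set of vertices that are still fresh. Let $(R^-)'=R$. Obtain $S'$ from $S$ by adding the roots of the unserved units, and the roots of the units that were served with $|C|\ge K$.

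*The new position is orderly.* Part II ensures (O1). It changes only weighted components, so (O2) follows from Claim 4.4(iii). Each service creates at most one new root, which gives (O4).

For (O3), consider a live edge directed from $v\in D'$ to $R'\cup U'$. Its head was fresh at the start of the stage, so $v\in S$ if $v\in D$. If $v\in R\setminus S'$, then the unit of $v$ was served with the edges of type (c) included. The head therefore cannot be in $U'$, and $v\in(R^-)'$, as required.

*The new position is tame.* Every weighted component has size at most $2M$ times its weight, and the weights are $a^*$-tame. Every other component has fewer than $M$ vertices. With $a'=2Ma^*$ we get $\sum_Ce^{|C|/a'}\le a^*n+en\le a'n$.

*The sets $B'$ and $S'$.* By Claim 4.4, a component with a new root contains no vertex of $B$. Hence $B'\supseteq B$.

The number of unserved units is at most the total weight of the closed components at the end of Part I. By Claims 2.2 and 4.7 and by (4), this is at most $n/(K\tau)$.

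It remains to count the units served with $|C|\ge K$. Consider the first moment at which such a unit is served. By the choice made in Rule 3, every unit waiting at that moment lies in a component with at least $K$ vertices. By Claim 4.4, these components are distinct, are disjoint from $B$, and contain no new root. No edge of type (c) is offered afterwards, so none of their vertices ever shares a component with a new root. They are therefore contained in $B'\setminus B$, and so there are at most $|B'\setminus B|/K$ of them. This gives the bound on $|S'|$ and proves Lemma 4.1. ∎

## 5 Technical Background

We need a criterion for Waiter in the style of Erdős and Selfridge [8]. Weight function criteria for Waiter were developed by Bednarska-Bzdęga [4]. A related comparison with random subsets, for games in which Waiter forces an increasing property, was proved by Nenadov [13]. The version below allows some edges to be left unclaimed, and it has a short direct proof.

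**Lemma 5.1.** *Let $F$ be a set of free edges, and let $\mathcal A$ be a finite family of subsets of $F$, with repetitions and the empty set allowed. Give each $A\in\mathcal A$ a value $\varphi(A)\ge0$. Put $p=3/q$, and suppose that*
$$
\Phi:=\sum_{A\in\mathcal A}\varphi(A)p^{|A|}\le n^2.
$$
*Then Waiter, offering only edges of $F$, can reach a position in which $O(n\log n)$ edges of $F$ are free, and the members of $\mathcal A$ fully claimed by Client have total value at most $\Phi+1$.*

*Proof.* The *danger* of $A$ is $0$ if Waiter owns an edge of $A$. Otherwise it is $\varphi(A)p^{j}$, where $j$ is the number of free edges of $A$. The total danger is initially $\Phi$, and it is always at least the total value of the sets fully claimed by Client.

For a set $O$ of free edges of $F$, let $f(O)$ be the total danger of the sets meeting $O$. If $O$ is offered and Client claims $e$, the total danger changes by
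$$
\frac{f(O)-f(O\setminus\{e\})}p-f(O).
$$
Call a nonempty set $O$ with $|O|\le q+1$ *safe* if either $f(O)\le pn^{-2}$, or $f(O\setminus\{e\})\ge(1-p)f(O)$ for all $e\in O$. Offering a safe set increases the total danger by at most $n^{-2}$. Waiter offers safe sets for as long as they exist. There are fewer than $n^2$ rounds, so the total danger stays at most $\Phi+1$.

Suppose that no safe set remains, and put $s=\lfloor(q+1)/2\rfloor\ge q/2$. Choose as many disjoint $s$-sets $O_1,\dots,O_k$ of free edges of $F$ as possible, where each $O_i$ minimises $f$ among the $s$-sets disjoint from $O_1,\dots,O_{i-1}$. As $O_i$ is not safe, we have $f(O_i)>pn^{-2}$.

We claim that $f(O_{i+1})>2f(O_i)$ for all $i<k$. Suppose otherwise, and start with $O=O_i\cup O_{i+1}$, for which $f(O)\le3f(O_i)$. No subset of $O$ is safe, so we can repeatedly delete an edge in such a way that $f$ is multiplied by less than $1-p$. After $s$ deletions we have an $s$-set, disjoint from $O_1,\dots,O_{i-1}$, on which $f$ is less than
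$$
3(1-p)^sf(O_i)\le3e^{-3/2}f(O_i)<f(O_i).
$$
This contradicts the choice of $O_i$.

Consequently, if $k\ge1$ then $2^{k-1}pn^{-2}<f(O_k)\le n^2+1$, so $k=O(\log n)$. Fewer than $(k+1)s=O(n\log n)$ edges of $F$ are free. ∎

## 6 Technical Proofs

### 6.1 Proof of Lemma 4.2: edges at few components

Let $H$ be the multigraph whose vertices are the indices of the weighted components, and whose edges are those of $F$. Let $\mu_{ij}$ be the number of edges between $i$ and $j$. Put $p=3/q$ and $\kappa=6K/\varepsilon$, so that $p\mu_{ij}\le\kappa x_ix_j/n$. Define
$$
\Lambda=2+64a^3\kappa,\qquad\lambda=\frac1{4a\Lambda},\qquad\eta=(32a^3\kappa\Lambda)^{-2}.
$$
Let $z_i=\Lambda\lambda x_i$ if $C_i$ is marked, and let $z_i=2\lambda x_i$ otherwise. We first show that, for every $i$,
$$
\lambda x_i+p\sum_j\mu_{ij}(e^{z_j}-1)\le z_i. \tag{5}
$$

Since $z_j\le x_j/(4a)$, we have $e^{z_j}-1\le z_je^{x_j/(4a)}$. By Claim 2.2, the marked indices $j$ contribute at most
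$$
\kappa x_i\cdot\Lambda\lambda\cdot32a^3\sqrt\eta=\lambda x_i
$$
to the second term of (5). The unmarked indices contribute nothing if $C_i$ is unmarked. If $C_i$ is marked, they contribute at most $\kappa x_i\cdot2\lambda\cdot32a^3=(\Lambda-2)\lambda x_i$. This proves (5).

Consider all pairs $(T,Z)$, where $T$ is a subtree of $H$, possibly a single vertex, and $Z\subseteq V(T)$ contains every vertex of degree at most one in $T$. For each such pair, place the set $E(T)$ in $\mathcal A$, with value
$$
\varphi(T,Z)=\prod_{i\in Z}(e^{\lambda x_i}-1).
$$

To bound $\Phi$, we root the trees. Let $y_i(h)$ be the sum of $\varphi(T,Z)p^{|E(T)|}$ over all subtrees $T$ rooted at $i$ of height less than $h$, and all sets $Z\subseteq V(T)$ containing every vertex without children. Thus $y_i(0)=0$.

Such a pair is specified by deciding whether $i\in Z$, choosing the edges at $i$, and choosing a rooted pair at the other end of each chosen edge. The choice with $i\notin Z$ and no edges is excluded. Ignoring the requirement that the branches be disjoint, we get
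$$
y_i(h+1)\le e^{\lambda x_i}\prod_j\big(1+py_j(h)\big)^{\mu_{ij}}-1.
$$
By (5) and induction, $y_i(h)\le e^{z_i}-1$ for all $h$. Every pair defining $\mathcal A$ is counted in this way, with any choice of root. Hence
$$
\Phi\le\sum_i(e^{z_i}-1)\le an\le n^2.
$$

Waiter plays according to Lemma 5.1. Let $\Gamma$ be the set of indices making up one of the resulting weighted components, and let $x(\Gamma)=\sum_{i\in\Gamma}x_i$. Then
$$
e^{\lambda x(\Gamma)}-1=\sum_{\varnothing\ne Z\subseteq\Gamma}\ \prod_{i\in Z}(e^{\lambda x_i}-1).
$$
For each $Z$ in this sum, take a minimal tree $T$ that contains $Z$ and consists of Client's edges of $F$. Then $(T,Z)$ is one of our pairs, and Client has fully claimed $E(T)$. Distinct sets $Z$ give distinct pairs, so
$$
\sum_\Gamma e^{\lambda x(\Gamma)}\le n+\Phi+1\le(a+2)n.
$$
As $1/\lambda\ge a+2$, the lemma holds with $a^*=1/\lambda$. ∎

### 6.2 Proof of Lemma 4.3: the shelved edges

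Call the present components *blocks*. By Claim 2.2, each block has at most $h=a\log(an)$ vertices, and the squares of the block sizes sum to at most $32a^3n$. Initially no block is marked. Waiter plays in three steps.

First, while there are free edges joining two distinct unmarked blocks, she offers $q+1$ of them, or all of them if fewer remain. She marks the two blocks joined by Client, and we call their union a *pair*. Every round except possibly the last uses $q+1\ge\varepsilon n$ edges, so $O(\log n)$ pairs are formed.

Second, she considers in turn each pair $P$ and each integer $j\ge0$ with $2^j\le h$. While there are free edges between $P$ and unmarked blocks with size in $[2^j,2^{j+1})$, she offers $q+1$ of them, or all of them if fewer remain. She marks the block that Client attaches to $P$.

Let $n_j$ be the total size of the blocks with size in $[2^j,2^{j+1})$. Since $|P|\le2h$, at most $2hn_j/q+1$ rounds are played for given $P$ and $j$. The number of vertices attached to $P$ is therefore at most
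$$
\sum_j2^{j+1}\Big(\frac{2hn_j}q+1\Big)\le\frac{4h}q\cdot32a^3n+4h=O(\log n).
$$
Thus all components still have size $O(\log n)$, and the marked blocks cover $O(\log^2n)$ vertices.

At this point no free edge leaves an unmarked block. Its edges to the pairs were offered in the second step, and its edges to all other blocks were offered in the first. So only $O(\log^4n)\le q+1$ free edges join distinct components.

Third, Waiter offers all of these edges in a single round, which at most doubles the size of the largest component. Every remaining free edge lies inside a component, and she offers these edges one at a time. ∎
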